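\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{The full twist formula for the Homfly polynomial\\ by reduction modulo $z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\'alm\'an's full twist formula identifies, up to sign, the coefficient of $v^{w-n+1}$ in the Homfly polynomial of a closed $n$-strand braid of exponent sum $w$ with the coefficient of $v^{w+n^2-1}$ after a full twist is added. We give a short proof. Reduction modulo $z$ shows that the two coefficients are proportional, and the factor is $\pm1$ because the full twist is invertible. The same reduction proves the Morton--Franks--Williams inequalities for braids, so these are not assumed.
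\end{abstract}

A function on braids that is invariant under conjugation and obeys the skein relation becomes a class function on the symmetric group when $z$ is set to $0$. This note shows that K\'alm\'an's full twist formula \cite{kalman} follows from that observation in a few lines. We use no bases of the Hecke algebra, and the only links whose polynomials we need to know are the unlinks.

The introduction contains the statement and an account of the earlier proofs. Section \ref{sec:proof} contains the whole argument, and Section \ref{sec:remarks} illustrates it.

\section{Introduction}

Let $B_n$ be the braid group with standard generators $\sigma_1,\ldots,\sigma_{n-1}$. We regard $B_{n-1}$ as the subgroup generated by all but the last of them. Write $\widehat\beta$ for the closure of $\beta\in B_n$ and $\Delta=\Delta_n$ for the positive half twist. The full twist $\Delta^2$ is a central pure braid of exponent sum $n(n-1)$; see \cite{birman}.

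The Homfly polynomial \cite{homfly,pt} is the invariant of oriented links with values in $\Z[v^{\pm1},z^{\pm1}]$ that satisfies
\[
v^{-1}P_{+}-vP_{-}=zP_{0},\qquad P_{\text{unknot}}=1 .
\]
Its value on the $k$-component unlink is $((v^{-1}-v)/z)^{k-1}$. Following \cite{kalman}, we call the coefficients of the lowest and highest powers of $v$ that occur in $P$ its \emph{left} and \emph{right columns}.

If $\beta\in B_n$ has exponent sum $w$, the Morton--Franks--Williams (MFW) estimates \cite{fw,morton} state that
\begin{equation}\label{mfw}
w-n+1\ \le\ \text{every exponent of $v$ in }P_{\widehat\beta}\ \le\ w+n-1 .
\end{equation}
Either estimate is \emph{sharp} for $\beta$ if some exponent attains it. Here is the result that we reprove.

\begin{theorem}[K\'alm\'an]\label{thm:sharp}
Let $\beta\in B_n$. Sharpness of the lower MFW estimate for $\beta$ is equivalent to sharpness of the upper one for $\beta\Delta^2$. When they are sharp, the left column of $P_{\widehat\beta}$ is $(-1)^{n-1}$ times the right column of $P_{\widehat{\beta\Delta^2}}$.
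\end{theorem}

\begin{example}
For $\beta=\sigma_1^3\in B_2$ we have $\beta\Delta^2=\sigma_1^5$, and
\[
P_{\widehat\beta}=(z^2+2)v^2-v^4,\qquad
P_{\widehat{\beta\Delta^2}}=(z^4+4z^2+3)v^4-(z^2+2)v^6 .
\]
\end{example}

There is a stronger form, with no sharpness hypothesis. We write $[v^k]Q$ for the coefficient of $v^k$ in $Q$.

\begin{theorem}[K\'alm\'an]\label{thm:coeff}
If $\beta\in B_n$ has exponent sum $w$, then
\[
[v^{w-n+1}]\,P_{\widehat\beta}=(-1)^{n-1}\,[v^{w+n^2-1}]\,P_{\widehat{\beta\Delta^2}} .
\]
\end{theorem}

The two exponents here are the lower bound in \eqref{mfw} for $\beta$ and the upper bound for $\beta\Delta^2$. An estimate is sharp exactly when the corresponding coefficient is non-zero, and that coefficient is then the left or right column. So Theorem \ref{thm:coeff} implies Theorem \ref{thm:sharp}.

For the proof it is convenient to rescale. For $\beta\in B_n$ of exponent sum $w$, put
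\begin{gather*}
F_n(\beta)=z^{n-1}v^{-w}P_{\widehat\beta},\\
L(\beta)=[v^{1-n}]\,F_n(\beta),\qquad R(\beta)=(-1)^{n-1}[v^{n-1}]\,F_n(\beta).
\end{gather*}
The two sides of Theorem \ref{thm:coeff} are $z^{1-n}L(\beta)$ and $z^{1-n}R(\beta\Delta^2)$. Thus it is equivalent to the following.

\begin{proposition}\label{pro:main}
For every $\beta\in B_n$ we have $R(\beta\Delta^2)=L(\beta)$.
\end{proposition}

Several proofs are known. The one in the preprint version of \cite{kalman} converts a computation tree for $\beta$ into one for $\beta\Delta^2$, and it needs a separate evaluation of $R(\Delta^2)$. The shortest proof that we know in the literature comes from the published version; it is recounted in \cite[\S2.1]{ghmn} and extended in \cite{nakagane}. It combines four facts:
\begin{itemize}
\item the positive and the negative permutation braids form two bases of the Hecke algebra;
\item multiplication by $\Delta$ maps the negative basis onto the positive one;
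\item the coefficient of the longest permutation is the same in both bases;
\item by the MFW estimates, $R$ and $L$ vanish on the non-trivial elements of the positive and the negative basis, respectively.
\end{itemize}
The formula can also be derived from orthogonality relations for permutation braids, as in \cite{tz}; for those relations see also \cite{inner,gmm}. It is categorified in \cite{ghmn}.

The proof below dispenses with permutation braids, and it obtains the MFW estimates from the same lemma as the theorem. Two of its ideas have precedents. That a trace on the Hecke algebra is determined by its values on suitable representatives of the conjugacy classes is well known \cite{gp}; we prove the version we need by the familiar divisibility argument behind Nakayama's lemma. That a full twist turns a negative stabilization into a positive one is the geometric observation in Lemma 2.2 of the preprint version of \cite{kalman}. We need only its easiest case, which is one line of algebra with the Jucys--Murphy braid that also features in \cite{ghmn,tz}. What appears to be new is the use of reduction modulo $z$ for this problem, together with the determination of $R(\Delta^2)$ from the invertibility of the twist.

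\section{Proof of the main theorem}\label{sec:proof}

For $n=1$ we have $F_1=L=R=1$ and there is nothing to prove, so let $n\ge2$. We call $\alpha\sigma_{n-1}$ and $\alpha\sigma_{n-1}^{-1}$, where $\alpha\in B_{n-1}$, \emph{positive} and \emph{negative stabilizations}. Both have the same closure as the $(n-1)$-strand braid $\alpha$.

\subsection{Review of known techniques}

Directly from its definition, $F_n$ is invariant under conjugation and satisfies
\begin{gather}
F_n(\beta\sigma_i\beta')-F_n(\beta\sigma_i^{-1}\beta')=zF_n(\beta\beta'),\label{skein}\\
F_n(1)=(v^{-1}-v)^{n-1},\qquad F_n(\alpha\sigma_{n-1}^{\pm1})=zv^{\mp1}F_{n-1}(\alpha)\quad(\alpha\in B_{n-1}).\label{markov}
\end{gather}
It is also standard \cite{lm} that $F_n$ contains no negative powers of $z$. To see this, induct on the length of a braid word. Suitable crossing changes make its closure an unlink with $k\le n$ components, for which $F_n$ is a power of $v$ times $z^{n-k}(v^{-1}-v)^{k-1}$. By \eqref{skein}, each change alters $F_n$ by $\pm z$ times its value on a shorter word.

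The half twist has the two standard expressions $\Delta_{n-1}\sigma_{n-1}\cdots\sigma_1$ and $\sigma_1\cdots\sigma_{n-1}\Delta_{n-1}$. Multiplying them and conjugating by $\Delta_{n-1}$ gives the usual formula for the central element $\Delta^2$:
\begin{equation}\label{twist}
\Delta^2=\sigma_{n-1}\,\gamma\,\sigma_{n-1}\,\Delta_{n-1}^2,\qquad
\gamma=\sigma_{n-2}\cdots\sigma_1\sigma_1\cdots\sigma_{n-2}\in B_{n-1}.
\end{equation}
Here $\gamma=1$ if $n=2$.

\subsection{Proof of Proposition \ref{pro:main}}

Call a function $f\colon B_n\to\Z[z]$ a \emph{trace} if it is invariant under conjugation and satisfies the skein relation \eqref{skein} in place of $F_n$. Each coefficient $[v^k]F_n$ is a trace, and so is any $\Z[z]$-linear combination of traces.

At $z=0$, the skein relation says that $f$ does not distinguish $\sigma_i$ from $\sigma_i^{-1}$. Imposing $\sigma_i=\sigma_i^{-1}$ on $B_n$ yields the symmetric group $S_n$. Hence
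\begin{equation}\label{modz}
\text{for every trace $f$, the function $f|_{z=0}$ descends to a class function on $S_n$.}
\end{equation}

\begin{lemma}\label{lem:zero}
A trace that vanishes on the trivial braid and on all negative stabilizations is zero.
\end{lemma}

\begin{proof}
Suppose that $f$ is a counterexample. After dividing it by the largest power of $z$ that divides all its values, we may assume that $f|_{z=0}\ne0$.

Every permutation other than the identity is conjugate to some $\pi$ with $\pi(n-1)=n$. If $s$ is the transposition of $n-1$ and $n$, then $\pi s$ fixes $n$, so $\pi=(\pi s)s$ is the permutation of a negative stabilization. Thus the class function in \eqref{modz} vanishes on every conjugacy class, a contradiction.
\end{proof}

\begin{lemma}[MFW estimates]\label{lem:mfw}
If $|k|\ge n$, then $[v^k]F_n=0$. Equivalently, \eqref{mfw} holds.
\end{lemma}

\begin{proof}
Induct on $n$, starting from $F_1=1$. By \eqref{markov} and the induction hypothesis, the trace $[v^k]F_n$ vanishes on the trivial braid and on negative stabilizations. Apply Lemma \ref{lem:zero}.
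\end{proof}

From \eqref{markov} and Lemma \ref{lem:mfw} for $n-1$ strands, we read off
\begin{equation}\label{vanish}
L(1)=R(1)=1,\qquad L(\alpha\sigma_{n-1}^{-1})=R(\alpha\sigma_{n-1})=0\quad(\alpha\in B_{n-1}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:main}]
Put $c=R(\Delta^2)\in\Z[z]$. Since $\Delta^2$ is central,
\[
f(\beta)=R(\beta\Delta^2)-c\,L(\beta)
\]
is a trace, and $f(1)=0$. For $\alpha\in B_{n-1}$, formula \eqref{twist} gives
\[
\alpha\sigma_{n-1}^{-1}\Delta^2=\alpha\gamma\,\sigma_{n-1}\Delta_{n-1}^2,
\]
which is conjugate to the positive stabilization $(\Delta_{n-1}^2\alpha\gamma)\sigma_{n-1}$. So by \eqref{vanish}, both terms of $f(\alpha\sigma_{n-1}^{-1})$ vanish. Lemma \ref{lem:zero} now shows that
\[
R(\beta\Delta^2)=c\,L(\beta)\qquad\text{for all }\beta\in B_n .
\]
Taking $\beta=\Delta^{-2}$ gives $1=c\,L(\Delta^{-2})$ in $\Z[z]$, so the polynomial $c$ is a constant. As $\Delta^2$ is a pure braid, \eqref{modz} yields $c=R(\Delta^2)|_{z=0}=R(1)=1$.
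\end{proof}

This proves Theorems \ref{thm:sharp} and \ref{thm:coeff}.

\section{Remarks and examples}\label{sec:remarks}

\begin{remark}
The equality $c=1$ says that $[v^{n^2-1}]P_{\widehat{\Delta^2}}=(-z)^{1-n}$, where $\widehat{\Delta^2}$ is the link formed by $n$ Hopf fibers. The preprint version of \cite{kalman} needs this value as an input (Proposition 2.1 there) and derives it from Legendrian rulings. Here it comes out of the proof.
\end{remark}

\begin{remark}
By Lemma \ref{lem:zero} and \eqref{vanish}, $L$ is the only trace that equals $1$ on the trivial braid and vanishes on negative stabilizations. The lemma and its proof remain valid for positive stabilizations, and that version characterizes $R$. The theorem therefore expresses the fact that multiplication by $\Delta^2$ carries the conjugates of negative stabilizations to conjugates of positive ones.
\end{remark}

\begin{example}
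Let $n=3$. The conjugacy classes of $S_3$ are represented by the braids $1$, $\sigma_2^{-1}$ and $\sigma_1\sigma_2^{-1}$. After a full twist is added, the last two become conjugate to $\sigma_1^4\sigma_2$ and $\sigma_1^5\sigma_2$, on which $R$ vanishes. These two checks already imply that $R(\beta\Delta^2)$ is proportional to $L(\beta)$ on all of $B_3$.
\end{example}

\begin{remark}
The argument uses conjugation invariance and the cycle structure of permutations. We do not claim that it replaces the longer methods in their other applications, namely to knitted diagrams \cite{nakagane}, to other Coxeter groups \cite{tz}, or to Khovanov--Rozansky homology \cite{ghmn}.
\end{remark}

\end{document}
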